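\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\Tam}{\operatorname{Tam}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\sums}{\sideset{}{^*}\sum}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{mcy}{"58}

\begin{document}

\title[Extreme central $L$-values with three prime factors]{Extreme central $L$-values of quadratic twists of elliptic curves with at most three prime factors}
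\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $E$ be an elliptic curve over $\mathbb Q$. We prove that $L(\frac12,E_d)\geq\exp(0.78\sqrt{\log X/\log\log X})$ for $X^{1-o(1)}$ fundamental discriminants $|d|\asymp X$ with at most three prime factors. When $W$ prime factors are allowed, our constant tends to $\sqrt2$ as $W\to\infty$. Earlier work needed five prime factors, and gave the constant $1$ for unrestricted $d$. We also find extremely small central values among the prime twists, unconditionally, and give an application to Tate--Shafarevich groups.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The resonance method of Soundararajan \cite{So08} produces very large and very small central values in families of $L$-functions. Gun--Kohnen--Soundararajan \cite{GKS} applied it to the quadratic twists of a modular form. Hua--Huang \cite{HH} combined it with the linear sieve and with the first moment estimates of Radziwi{\l\l}--Soundararajan \cite{RS}. They found extreme values among the twists of an elliptic curve by discriminants with at most twenty prime factors. For the large values, Hua \cite{Hua} recently lowered twenty to five. In this paper we obtain large values with three prime factors and small values with one, and we increase the size of the extreme values.

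Fix an elliptic curve $E/\mathbb Q$ of conductor $N$ and root number $\epsilon_E$. We write its $L$-function as $L(s,E)=\sum_{n\geq1}\lambda(n)n^{-s}$, normalized to have central point $\frac12$, so that $|\lambda(n)|\leq\tau(n)$. Let $\chi_d=\leg{d}{\cdot}$ be the Kronecker symbol. If $d$ is a fundamental discriminant coprime to $2N$, then the twist $E_d$ has conductor $Nd^2$, root number $\epsilon_E\chi_d(-N)$, and $L$-function
\[
 L(s,E_d)=\sum_{n\geq1}\lambda(n)\chi_d(n)n^{-s}.
\]
It is known from the work of Waldspurger that $L(\frac12,E_d)\geq0$; see \cite{Guo}.

Put $N_0=[8,N]$. Fix a sign $\epsilon$ and a reduced class $a\pmod{N_0}$ with $a\equiv1\pmod4$, and set
\[
 \Omega(a,\epsilon)=\{d\text{ square-free}:\ d\equiv a\ (\mathrm{mod}\ N_0),\ \epsilon d>0\}.
\]
The root number of $E_d$ is constant on this set of fundamental discriminants. We assume throughout that it is $+1$. We abbreviate
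\[
 H=\sqrt{\frac{\log X}{\log\log X}},
\]
and $\omega(d)$ counts the primes dividing $d$. Our main result is as follows.

\begin{theorem}\label{thm:large}
Fix an integer $W\geq3$, and put $\kappa_W=\sqrt{\frac{16W-34}{8W-1}}$. As $X\to\infty$, we have
\[
 \max_{\substack{d\in\Omega(a,\epsilon)\\ X\leq|d|\leq2X\\ \omega(d)\leq W}}L\left(\frac12,E_d\right)\geq\exp\big((\kappa_W+o(1))H\big).
\]
More precisely, for each fixed $\kappa<\kappa_W$, at least $X^{1-o(1)}$ of these $d$ satisfy $L(\frac12,E_d)\geq\exp(\kappa H)$.
\end{theorem}

\begin{remark}
The constant in \cite[Theorem 1.1]{HH} is $2\sqrt{(W-19.73)/(22W+12)}$, for $W\geq20$. The constant in \cite[Theorem 1]{Hua} is $\sqrt{(7W-34)/(7W+1)}$, for $W\geq5$ and $d<0$. Some values, rounded down, are given below.
\[
\begin{array}{l|ccccc}
 W&3&4&5&20&\to\infty\\ \hline
 \text{Hua--Huang}&-&-&-&0.048&0.426\\
 \text{Hua}&-&-&0.166&0.867&1\\
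 \text{Theorem \ref{thm:large}}&0.780&0.983&1.086&1.341&1.414
\end{array}
\]
With no condition on $\omega(d)$, Hamdar--Leung \cite{HL} obtained the constant $1$. Theorem \ref{thm:large} exceeds this already for $W=5$, and letting $W\to\infty$ gives $\sqrt2$ for the unrestricted family.
\end{remark}

The small values in \cite{HH} also require $W\geq20$, and have the same constant as the large values there. We can take $|d|$ to be prime, which covers every $W\geq1$.

\begin{theorem}\label{thm:small}
As $X\to\infty$, we have
\[
 \min_{\substack{d\in\Omega(a,\epsilon)\\ X\leq|d|\leq2X\\ |d|\ \mathrm{prime}}}L\left(\frac12,E_d\right)\leq\exp\Big(-\Big(\sqrt{8/5}+o(1)\Big)H\Big).
\]
More precisely, for each fixed $\kappa<\sqrt{8/5}$, at least $X^{1-o(1)}$ of these $d$ satisfy $L(\frac12,E_d)\leq\exp(-\kappa H)$.
\end{theorem}

As in \cite{HH}, the small values are allowed to be zero. Under the generalized Riemann hypothesis, Dong--Li \cite{DL} gain a further factor $\sqrt{\log\log\log X}$ in the exponent for prime twists. Theorems \ref{thm:large} and \ref{thm:small} are unconditional.

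The proofs rest on the sum of $L(\frac12,E_d)\chi_d(u)$ over multiples $d$ of $\ell$. Here $\ell\leq D$ comes from the sieve and $u\leq U$ from the square of the resonator. In \cite{HH} and \cite{Hua} this sum is estimated for each pair $(\ell,u)$ separately, and the latter paper needs $D^2U<X^{1/2}$. We keep both averages through the Poisson summation, merge $\ell$ with the dual variable, and apply Heath-Brown's quadratic large sieve \cite{HB} to the sum over $u$. This extends the range to $D^2U\leq X^{1-\varepsilon}$ (Proposition \ref{prop:moment}).

Several ingredients are borrowed. The Poisson summation follows \cite{So00,RS}, and the large sieve is applied to the dual $L$-values as in \cite{Shen,HL}. The idea of sieving the first moment is due to Hoffstein--Luo \cite{HLuo}, who used it to prove nonvanishing for almost prime twists. Weighted sieves were first used for the present problem in \cite{Hua}.

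\begin{remark}
We do not obtain large values for $W=1$ or $2$. The level of distribution $X^{1/2-\varepsilon}$ cannot by itself reach these cases. Indeed, consider the products $pm$ with $p,m\asymp\sqrt X$, where $p$ is prime and $m$ has an even number of prime factors. They have this level of distribution, and each has at least three prime factors, counted with multiplicity.
\end{remark}

The reason for bounding $\omega(d)$ in \cite{HH} is to control the product $\Tam(E_d)$ of the Tamagawa numbers in
\[
 S(E_d)=L\left(\frac12,E_d\right)\frac{|E_d(\mathbb Q)_{\rm tors}|^2}{\Omega(E_d)\Tam(E_d)},
\]
where $\Omega(E_d)$ is the real period. When $L(\frac12,E_d)\neq0$, the Birch--Swinnerton-Dyer formula states that $S(E_d)$ is the order of the Tate--Shafarevich group $\Sh(E_d)$.

\begin{theorem}\label{thm:sha}
Fix $W\geq3$ and $\kappa<\kappa_W$. There are at least $X^{1-o(1)}$ discriminants $d\in\Omega(a,\epsilon)$ with $X\leq|d|\leq2X$, $\omega(d)\leq W$ and
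\[
 S(E_d)\geq\sqrt X\exp(\kappa H).
\]
Given the Birch--Swinnerton-Dyer formula in analytic rank zero, the same bound holds for $|\Sh(E_d)|$.
\end{theorem}

That formula is a theorem for curves with complex multiplication \cite{BF}. A proof for all curves is announced in \cite{OA}, which we do not use.

\begin{proof}[Proof of Theorem \ref{thm:sha}, assuming Theorem \ref{thm:large}]
We have $\Omega(E_d)\asymp_E|d|^{-1/2}$ by \cite{Pal}, and $\Tam(E_d)\ll_E4^{\omega(d)}$; see \cite[\S1]{HH}. Hence $S(E_d)\gg_{E,W}\sqrt X\,L(\frac12,E_d)$. It remains to apply Theorem \ref{thm:large} with a constant strictly between $\kappa$ and $\kappa_W$.
\end{proof}

We collect the known results that we need in \S\ref{sec:prelim}, and estimate the twisted first moment in \S\ref{sec:moment}. In \S\ref{sec:large} we construct the resonator and prove Theorem \ref{thm:large}. In \S\ref{sec:small} we sum the resonator over primes and prove Theorem \ref{thm:small}.

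\section{Notation and preliminary results}\label{sec:prelim}

Fix a smooth function $\Phi\not\equiv0$ supported in $[1,2]$ with $0\leq\Phi\leq1$. We write $e(x)=e^{2\pi ix}$,
\[
 \check\Phi(s)=\int_0^\infty\Phi(x)x^s\dd x,\qquad \widehat F(\xi)=\int_{\mathbb R}F(x)e(-x\xi)\dd x,\qquad \|c\|^2=\sum_u|c(u)|^2 .
\]
The function $\check\Phi$ is entire and decays rapidly in vertical strips. A star restricts a sum to square-free integers. The number $\varepsilon>0$ is arbitrarily small and may change from line to line. Implied constants may depend on $E$, $\Phi$, $\varepsilon$ and any other parameter said to be fixed.

If $d\equiv a\pmod{N_0}$ and $n_0\mid N_0^\infty$, then $\chi_d(n_0)=\chi_a(n_0)$. The finite Euler product
\[
 L_a(s)=\sum_{n_0\mid N_0^\infty}\lambda(n_0)\chi_a(n_0)n_0^{-s}
\]
is holomorphic and bounded for $\Re s\geq\frac13$, and $L_a(\frac12)>0$.

\begin{lemma}[{\cite[Theorem 1 and Corollary 3]{HB}}]\label{lem:ls}
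Let $Q,K\geq1$. If $c$ is supported on odd square-free $n\leq K$, then
\begin{equation}\label{eq:ls1}
 \sums_{|j|\leq Q}\Big|\sum_nc(n)\leg jn\Big|^2\ll(QK)^\varepsilon(Q+K)\|c\|^2 .
\end{equation}
For arbitrary complex numbers $c(n)$,
\begin{equation}\label{eq:ls2}
 \sums_{\substack{u\leq Q\\ u\ \mathrm{odd}}}\Big|\sum_{n\leq K}c(n)\leg nu\Big|^2\ll(QK)^\varepsilon(Q+K)K\max_n|c(n)|^2 .
\end{equation}
\end{lemma}

For a character $\psi$ modulo $N_0$ and an integer $j\neq0$, let $L(s;\psi,j)=\sum_n\lambda(n)\psi(n)\leg jn n^{-s}$. The next lemma is a standard consequence of the large sieve; compare \cite[Theorem 2]{HB} and \cite[Corollary 2.5]{SY}.

\begin{lemma}\label{lem:second}
The function $L(s;\psi,j)$ is entire. For $\frac12\leq\Re s\leq2$ and real $t$ we have
\begin{align}
 \sums_{|j|\leq Q}|L(s;\psi,j)|^2&\ll Q^{1+\varepsilon}|s|^2,\label{eq:second}\\
 \sums_{\substack{1<u\leq Q\\(u,N_0)=1}}\left|L\left(\tfrac12+it,\psi\leg{\cdot}{u}\right)\right|^4&\ll Q^{1+\varepsilon}(1+|t|)^2.\label{eq:fourth}
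\end{align}
\end{lemma}

\begin{proof}
Square factors of $j$ only remove Euler factors, so let $j$ be square-free. Then $L(s;\psi,j)$ is the $L$-function of a weight two newform of level $\ll j^2$, with the Euler factors at $p\mid N_0$ removed. Let $\lambda_j(n)$ be the normalized coefficients of this newform. For $\Re s=\frac12$, the approximate functional equation \cite[Theorem 5.3]{IK} gives
\[
 L(s;\psi,j)\ll1+(Q|s|)^\varepsilon\int_{\mathbb R}\Big|\sum_{n\leq(Q|s|)^{1+\varepsilon}}\frac{\lambda_j(n)}{n^{s+\varepsilon+iy}}\Big|e^{-y^2/2}\dd y .
\]
Write $n=n_0n_1n_2^2$ with $n_0\mid N_0^\infty$, $(n_1n_2,N_0)=1$ and $n_1$ square-free. The triangle inequality in $n_0,n_2$ and \eqref{eq:ls1} in $n_1$ bound the left side of \eqref{eq:second} by $O((Q|s|)^{1+\varepsilon})$. The case $\Re s=2$ is trivial. The intermediate cases follow from the Phragm\'en--Lindel\"of principle for $s^{-1}\sum_j c(j)L(s;\psi,j)$ with $\|c\|=1$. For \eqref{eq:fourth}, use the approximate functional equation for the square of the Dirichlet $L$-function, and apply \eqref{eq:ls2} on dyadic ranges.
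\end{proof}

For odd $m\geq1$ let $\iota_m=1$ or $i$ according as $m\equiv1$ or $3\pmod4$, and put
\[
 G_k(m)=\iota_m^{-1}\sum_{b\ (\mathrm{mod}\ m)}\leg bm e\left(\frac{kb}m\right).
\]

\begin{lemma}[{\cite[Lemma 2.3]{So00}}]\label{lem:gauss}
The function $G_k(m)$ is multiplicative in $m$. We have $G_0(m)=\varphi(m)$ if $m$ is a square, and $G_0(m)=0$ otherwise. If $k\neq0$ and $p^\gamma\parallel k$ with $p$ odd, then $G_k(p)=\leg kp\sqrt p$ and $G_k(p^\beta)=0$ for $\beta\geq\gamma+2$. If $\gamma=1$, then $G_k(p^2)=-p$.
\end{lemma}

Let $r,m\geq1$ be coprime to $N_0$, and let $F\in C_c^\infty(0,\infty)$. Poisson summation in the variable $d/r$ modulo $N_0m$, together with the Chinese remainder theorem, gives
\begin{equation}\label{eq:poisson}
 \sum_{\substack{d\equiv a\ (\mathrm{mod}\ N_0)\\ r\mid d}}\leg dmF\left(\frac{\epsilon d}X\right)
 =\frac X{rN_0m}\leg rm\sum_{k\in\mathbb Z}\phi_{k,r}(m)G_k(m)\widehat F\left(\frac{\epsilon kX}{rN_0m}\right),
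\end{equation}
where $\phi_{k,r}(m)=\iota_m\leg{N_0}me(ka\overline{rm}/N_0)$. Since $8\mid N_0$, the function $\phi_{k,r}$ depends only on $m$ modulo $N_0$. It is therefore a linear combination of the characters $\psi$ modulo $N_0$, with coefficients of modulus at most $1$. Note that $\phi_{0,r}(m)=1$ when $m$ is a square.

We also need the prime number theorem for the Rankin--Selberg square of $E$.

\begin{lemma}[{\cite[Corollary 1.2]{LWY}}]\label{lem:pnt}
As $x\to\infty$, we have $\sum_{p\leq x}\lambda(p)^2\log p\sim x$.
\end{lemma}

Finally we state a special case of the weighted linear sieve of Greaves. His theorem detects integers with at most $W$ prime factors in a sequence of degree less than $W-\delta_W$, and he shows that $\delta_W<\frac18$ for every $W\geq2$. The underlying sieve inequality holds for each integer separately, so non-negative weights are allowed.

\begin{lemma}[{\cite{Gr82}; see also \cite[Chapter 5]{Gr01}}]\label{lem:sieve}
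Fix an integer $W\geq2$ and a number $\gamma$ with $(W-\frac18)^{-1}<\gamma<1$. For each large $X$, let $(a_n)$ be non-negative numbers supported on square-free $n\leq2X$. Write
\[
 \sum_{\ell\mid n}a_n=g_1(\ell)\mathcal X+r_\ell
\]
for square-free $\ell$, where $\mathcal X>0$ and $g_1$ is multiplicative. Suppose that, uniformly in $X$,
\[
 0\leq g_1(p)\leq\frac12,\qquad g_1(p)=\frac1p+O(p^{-3/2}),\qquad
 \sums_{\ell\leq X^\gamma}3^{\omega(\ell)}|r_\ell|\ll_A\frac{\mathcal X}{(\log X)^A}
\]
for every $A>0$. Then $\sum_{\omega(n)\leq W}a_n\gg\mathcal X/\log X$ for all large $X$.
\end{lemma}

Richert's simpler weights \cite[Chapter 9]{HR} give this with $0.262$ in place of $\frac18$. That would also suffice for $W=3$ below, with a slightly smaller constant.

\section{The twisted first moment}\label{sec:moment}

For $p\nmid N_0$ put
\[
 q_p=\Big(1+\frac1p\Big)^2-\frac{\lambda(p)^2}p,\qquad g(p)=\frac{q_p}{p+1+q_p},\qquad h(p)=\frac{\lambda(p)\sqrt p}{p+1+q_p}.
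\]
Put $g(p)=h(p)=0$ for $p\mid N_0$, and extend $g$ and $h$ multiplicatively to square-free integers. For $p\nmid N_0$ we have $(1-1/p)^2\leq q_p\leq(1+1/p)^2$, so
\begin{equation}\label{eq:gh}
 0<g(p)<\frac12,\qquad g(p)=\frac1p+O(p^{-2}),\qquad h(p)=\frac{\lambda(p)}{\sqrt p}\big(1+O(p^{-1})\big).
\end{equation}

In this section $c(u)$ is any complex sequence supported on square-free $u\leq U$ with $(u,3N_0)=1$. We define
\begin{equation}\label{eq:Cl}
 w(d)=\sum_uc(u)\leg du,\qquad
 C_\ell(X)=\sum_{\substack{d\in\Omega(a,\epsilon)\\ \ell\mid d}}L\left(\frac12,E_d\right)w(d)\Phi\left(\frac{\epsilon d}X\right).
\end{equation}

\begin{proposition}\label{prop:moment}
There is a constant $C>0$, depending only on $E$, $a$ and $\Phi$, such that for $D,U\geq1$ with $D^2U\leq X$ we have
\[
 \sums_{\ell\leq D}\Big|C_\ell(X)-CXg(\ell)\sum_{(u,\ell)=1}c(u)h(u)\Big|\ll X^{1+\varepsilon}\left(\frac{D^2U}X\right)^{1/6}\|c\| .
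\]
\end{proposition}

We first treat the Dirichlet series which will arise from the non-zero frequencies in \eqref{eq:poisson}. For $\psi$ modulo $N_0$, $k\neq0$, $r\geq1$ and $\Re z>\frac32$, let
\[
 Z_{c,\psi}(z;k,r)=\sum_uc(u)\sum_{(n,N_0)=1}\frac{\lambda(n)\psi(nu)}{n^z}\leg r{nu}\frac{G_k(nu)}{\sqrt{nu}} .
\]

\begin{lemma}\label{lem:Z}
The function $Z_{c,\psi}(z;k,r)$ continues holomorphically to $\Re z>\frac12$, with polynomial growth in vertical strips. For $\Re z=\frac12+\varepsilon$ and $Q\geq1$ we have
\[
 \sum_{0<|k|r\leq Q}|Z_{c,\psi}(z;k,r)|\ll|z|(QU)^\varepsilon\big(Q+\sqrt{QU}\big)\|c\| .
\]
\end{lemma}

\begin{proof}
Write $j=kr=j_1j_2^2$ with $j_1$ square-free and $j_2\geq1$, and put $x_p=\lambda(p)\psi(p)p^{-z}$. The sum over $n$ equals $\prod_{p\nmid uN_0}Z_p^{(0)}\prod_{p\mid u}Z_p^{(1)}$, where
\[
 Z_p^{(\delta)}=\sum_{\beta\geq0}\frac{\lambda(p^\beta)\psi(p^{\beta+\delta})}{p^{\beta z}}\leg r{p^{\beta+\delta}}\frac{G_k(p^{\beta+\delta})}{p^{(\beta+\delta)/2}} .
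\]
We evaluate these factors for $\Re z>\frac12$ by Lemma \ref{lem:gauss}.

If $p\nmid j$, then $Z_p^{(0)}=1+x_p\leg jp$ and $Z_p^{(1)}=\psi(p)\leg jp$. If also $p\mid u$, then $p\geq5$, so $|x_p|\leq2/\sqrt5<1$ and
\begin{equation}\label{eq:ratio}
 \frac{Z_p^{(1)}}{Z_p^{(0)}}=\eta(p)\left(\leg jp-x_p\right),\qquad\text{where }\ \eta(m)=\prod_{p\mid m}\frac{\psi(p)}{1-x_p^2}\ll m^\varepsilon .
\end{equation}
If $p^\gamma\parallel j$ with $\gamma\geq1$, then only the terms with $\beta+\delta\leq\gamma+1$ survive, and
\begin{equation}\label{eq:bad}
 |Z_p^{(0)}|\leq(\gamma+2)^2,\qquad|Z_p^{(1)}|\leq(\gamma+2)^2(p,j_2)^{1/2}.
\end{equation}
Both bounds follow from $|G_k(m)|\leq m$, except for the second when $\gamma=1$. In that case either $p\mid r$ and $Z_p^{(1)}=0$, or $p\parallel k$ and we use $G_k(p)=0$, $G_k(p^2)=-p$.

The product $\prod_{p\nmid jN_0}Z_p^{(0)}$ equals $L(z;\psi,j_1)$ times an Euler product whose factors are $1+O(p^{-2\Re z})$ for $p\nmid j$ and $O(1)$ for $p\mid j$. This gives the continuation and the growth bound.

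Now let $\Re z=\frac12+\varepsilon$, and put
\[
 B_t(j)=\sum_{m\leq U/t}c(tm)\eta(m)\leg jm .
\]
Let $u_1=(u,j)$, and multiply out the product of \eqref{eq:ratio} over $p\mid u/u_1$. This writes $u=u_1u_2m$, where $u_2$ collects the primes at which the term $-x_p$ is chosen. The condition $(m,j)=1$ is enforced by the symbol $\leg jm$. With \eqref{eq:bad}, and then Cauchy's inequality, we obtain
\begin{align*}
 |Z_{c,\psi}(z;k,r)|&\ll(QU)^\varepsilon|L(z;\psi,j_1)|\sum_{u_1\mid j}\sum_{u_2\leq U}\frac{(u_1,j_2)^{1/2}}{u_2^{1/2}}|B_{u_1u_2}(j)|\\
 &\ll(QU)^\varepsilon|L(z;\psi,j_1)|\Big(\sum_{t\leq U}(t,j_2)|B_t(j)|^2\Big)^{1/2}.
\end{align*}
For fixed $j_2\leq\sqrt Q$, the large sieve \eqref{eq:ls1} gives
\begin{align*}
 \sums_{|j_1|\leq Q/j_2^2}\ \sum_{t\leq U}(t,j_2)|B_t(j_1j_2^2)|^2
 &\ll(QU)^\varepsilon\sum_{t\leq U}(t,j_2)\Big(\frac Q{j_2^2}+\frac Ut\Big)\sum_m|c(tm)|^2\\
 &\ll(QU)^\varepsilon\Big(\frac Q{j_2}+U\Big)\|c\|^2 .
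\end{align*}
Each $j$ arises from $O(Q^\varepsilon)$ pairs $(k,r)$. By Cauchy's inequality in $j_1$ and \eqref{eq:second}, the sum in the lemma is
\[
 \ll|z|(QU)^\varepsilon\|c\|\sum_{j_2\leq\sqrt Q}\frac{\sqrt Q}{j_2}\Big(\frac Q{j_2}+U\Big)^{1/2}\ll|z|(QU)^\varepsilon\big(Q+\sqrt{QU}\big)\|c\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:moment}]
We may assume $(\ell,N_0)=1$, since otherwise $C_\ell(X)=g(\ell)=0$. For any integer $d\equiv a\pmod{N_0}$, and for $(r,N_0)=1$, set
\[
 A(d)=2\sum_{n\geq1}\frac{\lambda(n)\chi_d(n)}{\sqrt n}\exp\Big(-\frac{2\pi n}{\sqrt N|d|}\Big),\qquad
 T(r)=\sum_{\substack{d\equiv a\ (\mathrm{mod}\ N_0)\\ r\mid d}}A(d)w(d)\Phi\left(\frac{\epsilon d}X\right).
\]
For $d\in\Omega(a,\epsilon)$ the root number is $+1$, so $A(d)=L(\frac12,E_d)$. Hence
\begin{equation}\label{eq:mobius}
 C_\ell(X)=\sum_{(\alpha,N_0)=1}\mu(\alpha)T([\alpha^2,\ell]).
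\end{equation}
We split this sum at $Y=(X/(D^2U))^{1/6}\geq1$.

\smallskip
\emph{The terms $\alpha>Y$.} Every $d$ which occurs has the form $d_1d_2^2$ with $d_1$ square-free and $d_2>Y$. It occurs for $O(X^\varepsilon)$ pairs $(\alpha,\ell)$. Insert $e^{-y}=\frac1{2\pi i}\int_{(1)}\Gamma(s)y^{-s}\dd s$ in $A(d)$, and move the contour to $\Re s=\varepsilon$. With $\psi_0$ the principal character, this gives
\[
 A(d)\ll X^\varepsilon\int_{(\varepsilon)}|\Gamma(s)L(\tfrac12+s;\psi_0,d_1)|\,|\mathrm ds| .
\]
By Cauchy's inequality in $d_1$, \eqref{eq:second} and \eqref{eq:ls1}, these terms contribute, over all $\ell\leq D$,
\begin{equation}\label{eq:err1}
 \ll X^\varepsilon\|c\|\sum_{Y<d_2\leq\sqrt{2X}}\frac{\sqrt X}{d_2}\Big(\frac X{d_2^2}+U\Big)^{1/2}\ll X^\varepsilon\Big(\frac XY+\sqrt{XU}\Big)\|c\| .
\end{equation}

\smallskip
\emph{Poisson summation.} For $\alpha\leq Y$ we have $r=[\alpha^2,\ell]\leq R:=DY^2$, and each $r$ arises from $O(X^\varepsilon)$ pairs $(\alpha,\ell)$. Put
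\[
 F_y(x)=\Phi(x)\exp\Big(-\frac{2\pi y}{\sqrt NXx}\Big).
\]
Write the summation variable in $A(d)$ as $n_0n$, with $n_0\mid N_0^\infty$ and $(n,N_0)=1$. Then \eqref{eq:poisson} gives $T(r)=\sum_{k\in\mathbb Z}T_k(r)$, where
\[
 T_k(r)=\frac{2X}{rN_0}\sum_{u,n_0,n}c(u)\frac{\lambda(n_0)\chi_a(n_0)\lambda(n)}{\sqrt{n_0n}}\,\phi_{k,r}(nu)\leg r{nu}\frac{G_k(nu)}{nu}\widehat F_{n_0n}\left(\frac{\epsilon kX}{rN_0nu}\right).
\]

\smallskip
\emph{The frequency $k=0$.} Let $L_p^\pm(s)=(1\mp\lambda(p)p^{-1/2-s}+p^{-1-2s})^{-1}$, and put
\[
 \mathcal E_p(s)=\frac1p+\Big(1-\frac1p\Big)\frac{L_p^+(s)+L_p^-(s)}2,\qquad
 \mathcal O_p(s)=\Big(1-\frac1p\Big)\frac{L_p^+(s)-L_p^-(s)}2 .
\]
Only the terms in which $nu$ is a square coprime to $r$ contribute to $T_0(r)$. Therefore
\[
 T_0(r)=\frac{2X}{rN_0}\sum_{(u,r)=1}\frac{c(u)}{2\pi i}\int_{(1)}\Gamma(s)\check\Phi(s)\Big(\frac{\sqrt NX}{2\pi}\Big)^sL_a(\tfrac12+s)\prod_{p\mid u}\mathcal O_p(s)\prod_{p\nmid urN_0}\mathcal E_p(s)\dd s .
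\]
For $\Re s\geq-\frac16$ we have $\mathcal O_p(s)\ll p^{-1/3}$ and $\mathcal E_p(s)=1+\lambda(p^2)p^{-1-2s}+O(p^{-4/3})$. In this region the last product is thus the entire function $L(1+2s,\sym^2E)$ times a holomorphic function of size $O((ur)^\varepsilon)$.

We move the contour to $\Re s=-\frac16$. Since $\sum_u|c(u)|u^{-1/3}\ll U^{1/6}\|c\|$, the new integrals contribute, over all $r\leq R$,
\begin{equation}\label{eq:err2}
 \ll X^{5/6+\varepsilon}U^{1/6}\|c\| .
\end{equation}
Write $\mathcal E_p$ and $\mathcal O_p$ for the values at $s=0$. The residue at $s=0$ contributes
\[
 \frac{C'X}r\prod_{p\mid r}\mathcal E_p^{-1}\sum_{(u,r)=1}c(u)\prod_{p\mid u}\frac{\mathcal O_p}{\mathcal E_p}
\]
to $T_0(r)$. Here $C'$ depends only on $E$, $a$ and $\Phi$. It is positive, because $\check\Phi(0)$, $L_a(\frac12)$, $L(1,\sym^2E)$ and all the local factors are positive.

We insert this in \eqref{eq:mobius} and extend the sum to all $\alpha$. Since $\mathcal O_p\ll p^{-1/2}$ and $[\alpha^2,\ell]=\alpha^2\ell/(\alpha,\ell)$, this costs $O(X^{1+\varepsilon}Y^{-1}\|c\|)$ over all $\ell\leq D$. The completed sum is
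\[
 C'X\sum_{(u,\ell)=1}c(u)\prod_{p\mid u}\frac{\mathcal O_p}{\mathcal E_p}\prod_{p\mid\ell}\frac{p^{-1}-p^{-2}}{\mathcal E_p}\prod_{p\nmid u\ell N_0}\Big(1-\frac1{p^2\mathcal E_p}\Big).
\]
A direct calculation gives
\[
 \mathcal E_p-\frac1{p^2}=\Big(1-\frac1p\Big)\frac{p+1+q_p}{pq_p},\qquad\mathcal O_p=\Big(1-\frac1p\Big)\frac{\lambda(p)}{q_p\sqrt p}.
\]
So the completed sum is the main term of the proposition, with $C=C'\prod_{p\nmid N_0}(1-p^{-2}\mathcal E_p^{-1})>0$.

\smallskip
\emph{The frequencies $k\neq0$.} For real $\xi\neq0$ and $\sigma,\nu>0$ we have
\begin{equation}\label{eq:mellin}
 \widehat F_y(\xi)=\frac1{(2\pi i)^2}\int_{(\nu)}\int_{(\sigma)}\Gamma(s)\Gamma(v)\check\Phi(s-v)\Big(\frac{\sqrt NX}{2\pi y}\Big)^s(2\pi i\xi)^{-v}\dd s\dd v .
\end{equation}
To see this, replace $2\pi i\xi$ by $\delta+2\pi i\xi$ with $\delta>0$, write both exponentials as Mellin integrals, and let $\delta\to0$. The limit is justified because, by Stirling's formula, $\Gamma(s)\Gamma(v)\check\Phi(s-v)e^{\pi|\Im v|/2}$ decays faster than any power of $|s|+|v|$.

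Let $\nu\in\{\frac12,\frac32\}$, and insert \eqref{eq:mellin} in $T_k(r)$ with $\sigma=3$. Expand $\phi_{k,r}$ in characters $\psi$. The sum over $n_0$ becomes $L_a(\frac12+s)$. The sums over $u$ and $n$ become $Z_{c_v,\psi}(1+s-v;k,r)$, where
\[
 c_v(u)=c(u)u^{v-1/2},\qquad\|c_v\|\leq U^{\nu-1/2}\|c\| .
\]
We move the $s$-contour to $\Re s=\nu-\frac12+\varepsilon$, which crosses no pole. This gives
\[
 T_k(r)\ll X^{1/2+\varepsilon}\frac{r^{2\nu-1}}{|kr|^\nu}\sum_\psi\int_{(\nu)}\int_{(\nu-\frac12+\varepsilon)}\frac{|Z_{c_v,\psi}(1+s-v;k,r)|}{(|s|+|v|)^{10}}\,|\mathrm ds|\,|\mathrm dv| .
\]
By Lemma \ref{lem:Z},
\[
 \sum_{\substack{r\leq R,\ (r,N_0)=1\\ Q/2<|k|r\leq Q}}|T_k(r)|\ll X^{1/2+\varepsilon}Q^\varepsilon\Big(\frac{R^2U}Q\Big)^{\nu-1/2}\big(\sqrt Q+\sqrt U\big)\|c\| .
\]
We sum over $Q=1,2,4,\dots$, taking $\nu=\frac12$ when $Q\leq R^2U$ and $\nu=\frac32$ otherwise. The non-zero frequencies therefore contribute
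\begin{equation}\label{eq:err3}
 \ll X^{1/2+\varepsilon}R\sqrt U\,\|c\|=X^\varepsilon DY^2\sqrt{XU}\,\|c\| .
\end{equation}
With our choice of $Y$, each of \eqref{eq:err1}, \eqref{eq:err2} and \eqref{eq:err3} is $O(X^{1+\varepsilon}Y^{-1}\|c\|)$, as required.
\end{proof}

\section{Proof of Theorem \ref{thm:large}}\label{sec:large}

We use the resonator coefficients of \cite{So08,GKS,HH}. Following an idea of Bondarenko--Seip \cite{BS}, we truncate separately on several blocks of primes. Both signs are treated together, since the minus sign is needed in \S\ref{sec:small}.

Fix $0<\theta<\frac12$ and an integer $J\geq3$, and let $X$ be large. Put
\[
 \mathcal L=\sqrt{\theta\log X\log\log X},\qquad M=X^{\theta/(J-1)},
\]
and let $\mathcal P$ be the union of the sets of primes
\[
 \mathcal P_j=\big\{p:\ (\log X)^{J/(j+1)}<p\leq(\log X)^{J/j}\big\},\qquad1\leq j\leq J-2 .
\]
These primes do not divide $3N_0$. By Lemma \ref{lem:pnt} and partial summation,
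\begin{equation}\label{eq:block}
 \sum_{p\in\mathcal P_j}\frac{\lambda(p)^2}{p\log p}=\frac{1+o(1)}{J\log\log X}.
\end{equation}
Let $b$ and $\rho$ be the multiplicative functions, supported on square-free products of primes in $\mathcal P$, with
\[
 b(p)=\pm\frac{\lambda(p)\mathcal L}{\sqrt p\log p},\qquad\rho(p)=\frac{2b(p)}{1+b(p)^2}\qquad(p\in\mathcal P).
\]
Let $\mathcal M$ be the set of such products whose $\mathcal P_j$-part is at most $M$ for every $j$. From now on, $w$ and $C_\ell(X)$ are given by \eqref{eq:Cl} with
\begin{equation}\label{eq:c}
 c(u)=\frac1{\mathcal B}\sum_{\substack{m_1,m_2\in\mathcal M\\ m_1m_2=u(m_1,m_2)^2}}b(m_1)b(m_2),\qquad\mathcal B=\prod_{p\in\mathcal P}(1+b(p)^2).
\end{equation}
This sequence is supported on square-free $u\leq M^{2(J-2)}\leq X^{2\theta}$.

For any integer $d$, let $\xi$ be the random completely multiplicative function whose values at $p\in\mathcal P$ are independent signs with mean $\leg dp$. Then
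\begin{equation}\label{eq:positive}
 w(d)=\frac1{\mathcal B}\,\mathbb E\Big(\sum_{m\in\mathcal M}b(m)\xi(m)\Big)^2\geq0 .
\end{equation}
In particular, $w(d)$ is the normalized square of the resonator when $d$ has no prime factor in $\mathcal P$. We also have $w=\prod_jw_j$, where $w_j\geq0$ and its coefficients $c_j$ are defined in the same way from the single block $\mathcal P_j$. Finally, put
\[
 \mathcal R=\prod_{p\in\mathcal P}\big(1+\rho(p)h(p)\big).
\]

\begin{lemma}\label{lem:resonator}
For large $X$ we have
\begin{gather}
 |c(u)|^2\leq\min\big(u^{-1/J},X^\theta u^{-1}\big),\qquad\|c\|,\|c_j\|\ll X^\varepsilon,\label{eq:cbound}\\
 \log\mathcal R=\pm\Big(2\sqrt\theta\Big(1-\frac2J\Big)+o(1)\Big)H,\label{eq:gain}\\
 \sum_u|c(u)-\rho(u)|\,|h(u)|\leq\exp\big(-(\log X)^{3/4}\big).\label{eq:rankin}
\end{gather}
\end{lemma}

\begin{proof}
Each term in \eqref{eq:c} equals $b(u)b((m_1,m_2))^2$. Without the conditions $m_1,m_2\in\mathcal M$, the right side of \eqref{eq:c} would be $\rho(u)$. Hence $|c(u)|\leq|\rho(u)|$, and likewise $|c_j(u)|\leq|\rho(u)|$.

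For $p\in\mathcal P$ we have $\rho(p)^2\leq(\log X)/p\leq p^{-1/J}$. If $c(u)\neq0$, then
\[
 \omega(u)\leq2\sum_{j=1}^{J-2}\frac{(j+1)\log M}{J\log\log X}\leq\frac{\theta\log X}{\log\log X},
\]
so $(\log X)^{\omega(u)}\leq X^\theta$. This proves the pointwise bound in \eqref{eq:cbound}. The bound for the norms follows from $\|\rho\|^2\leq\exp(4\sum_pb(p)^2)$, since $\sum_pb(p)^2\ll\log X/\log\log X$ by \eqref{eq:block}.

By \eqref{eq:gh} we have, uniformly for $p\in\mathcal P$,
\[
 \rho(p)h(p)=\pm(2+o(1))\frac{\lambda(p)^2\mathcal L}{p\log p}=o(1).
\]
So \eqref{eq:block} gives \eqref{eq:gain}. It also gives $\sum_p|b(p)h(p)|\ll H$.

In each pair $(m_1,m_2)$ omitted from \eqref{eq:c}, the $\mathcal P_j$-part of $m_1$ or $m_2$ exceeds $M$ for some $j$. We use Rankin's trick with the exponent $\delta=(\log\log X)^{-2}$, noting that $p^\delta-1\sim\delta\log p=o(1)$ on $\mathcal P$. The left side of \eqref{eq:rankin} is at most
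\[
 2M^{-\delta}\sum_j\prod_{p\in\mathcal P_j}\frac{1+b(p)^2p^\delta+|b(p)h(p)|(1+p^\delta)}{1+b(p)^2}\prod_{p\in\mathcal P\setminus\mathcal P_j}\frac{1+b(p)^2+2|b(p)h(p)|}{1+b(p)^2}.
\]
By \eqref{eq:block} we have $\sum_{p\in\mathcal P_j}b(p)^2\log p\sim(\theta/J)\log X$. The last expression is therefore
\[
 \ll\exp\Big(-\delta\theta\log X\Big(\frac1{J-1}-\frac{1+o(1)}J\Big)+O(H)\Big),
\]
which proves \eqref{eq:rankin}.
\end{proof}

\begin{lemma}\label{lem:C}
Fix $\gamma\geq0$ with $\theta+\gamma<\frac12$. Put $\mathcal X=CX\mathcal R$, and let $g_1$ be multiplicative with $g_1(p)=g(p)/(1+\rho(p)h(p))$. Then $C_\ell(X)=g_1(\ell)\mathcal X+r_\ell$ for square-free $\ell$, where for every $A>0$
\[
 \sums_{\ell\leq X^\gamma}3^{\omega(\ell)}|r_\ell|\ll_A\mathcal X(\log X)^{-A}.
\]
\end{lemma}

\begin{proof}
We have $g_1(\ell)\mathcal X=CXg(\ell)\sum_{(u,\ell)=1}\rho(u)h(u)$. Apply Proposition \ref{prop:moment} with $D=X^\gamma$ and $U=X^{2\theta}$, and use \eqref{eq:gh}, \eqref{eq:cbound} and \eqref{eq:rankin}. The sum in question is
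\[
 \ll X^{1-(1-2\theta-2\gamma)/6+\varepsilon}+X(\log X)^3\exp\big(-(\log X)^{3/4}\big).
\]
This suffices, because $\mathcal R=\exp(O(H))$.
\end{proof}

\begin{lemma}\label{lem:wmoments}
We have
\[
 \sum_{d\in\Omega(a,\epsilon)}w(d)\Phi\left(\frac{\epsilon d}X\right)\ll X,\qquad\sums_{|d|\leq2X}w(d)^{2+\frac2{J-2}}\ll X^{1+\varepsilon}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:positive} we may extend the first sum to all integers $d$. The term $u=1$ then contributes $O(X)$. For the other $u$, the character $\leg\cdot u$ is non-principal with modulus at most $X^{2\theta}$, where $2\theta<1$. By Poisson summation, its sum against $\Phi(\epsilon d/X)$ is $O(X^{-10})$. This proves the first bound.

Since $w^{2/(J-2)}\leq\max_jw_j^2$, the second bound reduces to an estimate for the mean square of $ww_j$. Extracting the greatest common divisor $t$ of the two summation variables, we get
\[
 w(d)w_j(d)\leq\sum_t\Big|\sums_mf_t(m)\leg dm\Big|,\qquad f_t(m)=\sum_{m_1m_2=m}c(tm_1)c_j(tm_2).
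\]
Here $m\leq M^{2(J-1)}\leq X$. The divisor bound and Cauchy's inequality give
\[
 \sum_t\|f_t\|\ll X^\varepsilon\sum_t\|c(t\,\cdot)\|\,\|c_j(t\,\cdot)\|\ll X^\varepsilon\|c\|\,\|c_j\|\ll X^\varepsilon .
\]
The result now follows from Minkowski's inequality and \eqref{eq:ls1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Let $0<\kappa<\kappa_W$. Since $\kappa_W^2=4\big(\frac12-(W-\frac18)^{-1}\big)$, we can fix $\gamma$, $\theta$ and $J$ with
\[
 \gamma>\Big(W-\frac18\Big)^{-1},\qquad\theta+\gamma<\frac12,\qquad2\sqrt\theta\Big(1-\frac2J\Big)>\kappa .
\]
Take the plus sign in $b(p)$. Then $0\leq\rho(p)h(p)\ll p^{-1/2}$. By \eqref{eq:gh}, the function $g_1$ satisfies the hypotheses of Lemma \ref{lem:sieve} uniformly in $X$.

Let $a_n=L(\frac12,E_{\epsilon n})w(\epsilon n)\Phi(n/X)$ if $\epsilon n\in\Omega(a,\epsilon)$, and $a_n=0$ otherwise. These numbers are non-negative, so Lemmas \ref{lem:sieve} and \ref{lem:C} give
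\begin{equation}\label{eq:sifted}
 \sum_{\substack{d\in\Omega(a,\epsilon)\\ \omega(d)\leq W}}L\left(\frac12,E_d\right)w(d)\Phi\left(\frac{\epsilon d}X\right)\gg\frac{X\mathcal R}{\log X}.
\end{equation}
Let $\mathcal G$ be the set of $d\in\Omega(a,\epsilon)$ with $X\leq|d|\leq2X$, $\omega(d)\leq W$ and $L(\frac12,E_d)\geq e^{\kappa H}$. By Lemma \ref{lem:wmoments}, the terms outside $\mathcal G$ contribute $O(Xe^{\kappa H})$ to \eqref{eq:sifted}. This is $o(X\mathcal R/\log X)$ by \eqref{eq:gain}. Hence, for large $X$,
\[
 \sum_{d\in\mathcal G}L\left(\frac12,E_d\right)w(d)\geq X .
\]
We apply Cauchy's inequality with \eqref{eq:second}, and then H\"older's inequality with Lemma \ref{lem:wmoments}. This gives
\[
 X^{1-\varepsilon}\ll\sum_{d\in\mathcal G}w(d)^2\ll|\mathcal G|^{\frac1{J-1}}X^{\frac{J-2}{J-1}+\varepsilon}.
\]
As $J$ is fixed and $\varepsilon$ is arbitrary, $|\mathcal G|\geq X^{1-o(1)}$. The bound for the maximum follows on letting $\kappa\to\kappa_W$.
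\end{proof}

\section{Proof of Theorem \ref{thm:small}}\label{sec:small}

We keep the notation of \S\ref{sec:large}. Since the central values are non-negative, the first moment over the whole family bounds the first moment over primes from above. It remains to show that the primes carry their expected share of the weight $w$.

\begin{lemma}\label{lem:primes}
If $\theta<\frac25$, then
\[
 \sum_{p\equiv\epsilon a\ (\mathrm{mod}\ N_0)}(\log p)\,w(\epsilon p)\Phi\left(\frac pX\right)\sim\frac{\check\Phi(0)}{\varphi(N_0)}X .
\]
\end{lemma}

\begin{proof}
We have $w(d)\leq X^\theta\|c\|\ll X^{\theta+\varepsilon}$, so the higher prime powers may be included at a cost of $o(X)$. By \eqref{eq:rankin} we have $c(1)=1+o(1)$. Thus the term $u=1$ gives the main term, by the prime number theorem in progressions. It is enough to prove, for each character $\psi$ modulo $N_0$, that
\begin{equation}\label{eq:Pu}
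 \sum_{u>1}|c(u)P(u)|=o(X),\qquad\text{where }\ P(u)=\sum_n\Lambda(n)\psi(n)\leg nu\Phi\left(\frac nX\right).
\end{equation}
Throughout, $u>1$ is square-free and coprime to $N_0$. The characters $\psi\leg\cdot u$ are then induced by distinct non-principal primitive characters of conductor at most $N_0u$.

The terms $u\leq(\log X)^{12J}$ contribute $o(X)$ by the Siegel--Walfisz theorem. We split the rest into $O(\log X)$ ranges $V<u\leq2V$. For $(\log X)^{12J}\leq V\leq X^{1/6}$ we use Vaughan's mean value theorem \cite[Chapter 28]{Da},
\[
 \sum_{q\leq Q}\ \sum_{\substack{\chi\ (\mathrm{mod}\ q)\\ \text{primitive}}}\max_{y\leq x}\Big|\sum_{n\leq y}\Lambda(n)\chi(n)\Big|\ll\big(x+x^{5/6}Q+x^{1/2}Q^2\big)(\log Qx)^4 .
\]
By \eqref{eq:cbound}, such a range contributes $\ll V^{-1/(2J)}X(\log X)^4\leq X(\log X)^{-2}$.

Now let $X^{1/6}<V\leq X^{2\theta}$. For $n\leq2X$, Heath-Brown's identity \cite[Proposition 13.3]{IK} reads
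\[
 \Lambda(n)=\sum_{k=1}^3(-1)^{k-1}\binom3k\sum_{\substack{m_1\cdots m_kn_1\cdots n_k=n\\ m_1,\dots,m_k\leq(2X)^{1/3}}}\mu(m_1)\cdots\mu(m_k)\log n_1 .
\]
Apply a smooth dyadic partition of unity to each variable, and separate the variables by Mellin inversion of $\Phi$. This bounds $P(u)$ by a sum of $O((\log X)^6)$ expressions
\[
 \int_{\mathbb R}\prod_{j=1}^{2k}|S_j(u,t)|\frac{\mathrm dt}{(1+|t|)^{10}},\qquad S_j(u,t)=\sum_{n\asymp K_j}\alpha_j(n)\psi(n)\leg nun^{-it},
\]
where $K_j\geq1$, $\prod_jK_j\asymp X$ and $\alpha_j(n)\ll\log X$. If $K_j>X^{2/5}$, then $\alpha_j(n)$ is $F(n/K_j)$ or $F(n/K_j)\log n$ for a fixed $F\in C_c^\infty(0,\infty)$. To prove \eqref{eq:Pu}, it suffices to show that
\[
 \Sigma:=\sum_{V<u\leq2V}|c(u)|\prod_j|S_j(u,t)|\ll(1+|t|)X^{1-\delta}
\]
for some fixed $\delta>0$. There are two cases.

Suppose first that some subproduct $K$ of the $K_j$ lies in $[X^{1/5},X^{2/5}]$. Group the factors into two sums $S'$ and $S''$, of lengths $O(K)$ and $O(X/K)$, with coefficients $O(X^\varepsilon)$. We use H\"older's inequality, and apply \eqref{eq:ls2} to $(S')^2$ and to $S''$. With \eqref{eq:cbound} we obtain
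\begin{align*}
 \Sigma^4&\leq\Big(\sum_u|c(u)|^4\Big)\Big(\sum_u|S'|^4\Big)\Big(\sum_u|S''|^2\Big)^2\\
 &\ll X^{4+\varepsilon}\min\Big(V^{-1/J},\frac{X^\theta}V\Big)\Big(1+\frac V{K^2}\Big)\Big(1+\frac{V^2K^2}{X^2}\Big)\\
 &\ll X^{4+\varepsilon}\big(X^{-1/(6J)}+X^{\theta-2/5}+X^{3\theta-6/5}+X^{5\theta-2}\big).
\end{align*}
This saves a power of $X$, because $\theta<\frac25$.

Suppose next that no subproduct lies in $[X^{1/5},X^{2/5}]$. Let $K$ be the product of those $K_j$ which are less than $X^{1/5}$. Then $K<X^{1/5}$, since otherwise a partial product would fall in the excluded interval. The remaining $K_j$ exceed $X^{2/5}$, so there are one or two of them. For each of these, Mellin inversion gives
\[
 S_j(u,t)\ll K_j^{1/2}\log X\int_{\mathbb R}\left|L\left(\tfrac12+i(t+y),\psi\leg\cdot u\right)\right|\frac{\mathrm dy}{(1+|y|)^{10}} .
\]
Hence $\sum_{V<u\leq2V}|S_j(u,t)|^4\ll X^\varepsilon VK_j^2(1+|t|)^2$ by \eqref{eq:fourth}. We bound the short factors trivially and use H\"older's inequality. This gives
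\[
 \Sigma\ll(1+|t|)X^\varepsilon\|c\|\,K\Big(\frac{VX}K\Big)^{1/2}\ll(1+|t|)X^{3/5+\theta+\varepsilon},
\]
which again saves a power of $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Let $0<\kappa<\sqrt{8/5}$. Fix $\theta<\frac25$ and $J$ with $2\sqrt\theta(1-2/J)>\kappa$, and take the minus sign in $b(p)$. By Lemma \ref{lem:C} with $\gamma=0$, and by \eqref{eq:gain},
\[
 \sum_{\substack{d\in\Omega(a,\epsilon)\\ L(\frac12,E_d)>e^{-\kappa H}}}w(d)\Phi\left(\frac{\epsilon d}X\right)\leq e^{\kappa H}C_1(X)\ll e^{\kappa H}X\mathcal R=o\left(\frac X{\log X}\right).
\]
For every prime $p\equiv\epsilon a\pmod{N_0}$ we have $\epsilon p\in\Omega(a,\epsilon)$. Let $\mathcal G$ be the set of these $d=\epsilon p$ with $X\leq p\leq2X$ and $L(\frac12,E_d)\leq e^{-\kappa H}$. Lemma \ref{lem:primes}, Cauchy's inequality and \eqref{eq:ls1} now give
\[
 \frac X{\log X}\ll\sum_{d\in\mathcal G}w(d)\leq|\mathcal G|^{1/2}\Big(\sums_{|d|\leq2X}w(d)^2\Big)^{1/2}\ll|\mathcal G|^{1/2}X^{1/2+\varepsilon}.
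\]
Therefore $|\mathcal G|\geq X^{1-o(1)}$. The bound for the minimum follows on letting $\kappa\to\sqrt{8/5}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} A. Bondarenko and K. Seip, \emph{Large greatest common divisor sums and extreme values of the Riemann zeta function}, Duke Math. J. 166 (2017), 1685--1701.

\bibitem{BF} A. Burungale and M. Flach, \emph{The conjecture of Birch and Swinnerton-Dyer for certain elliptic curves with complex multiplication}, Camb. J. Math. 12 (2024), 357--415.

\bibitem{Da} H. Davenport, \emph{Multiplicative number theory}, third edition, Springer, 2000.

\bibitem{DL} Z. Dong and H. Li, \emph{Small central $L$-values of prime quadratic twists of elliptic curves under the generalized Riemann hypothesis}, arXiv:2611.38650.

\bibitem{Gr82} G. Greaves, \emph{A weighted sieve of Brun's type}, Acta Arith. 40 (1982), 297--332.

\bibitem{Gr01} G. Greaves, \emph{Sieves in number theory}, Springer, 2001.

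\bibitem{GKS} S. Gun, W. Kohnen and K. Soundararajan, \emph{Large Fourier coefficients of half-integer weight modular forms}, Amer. J. Math. 146 (2024); arXiv:2004.14450.

\bibitem{Guo} J. Guo, \emph{On the positivity of the central critical values of automorphic $L$-functions for $GL(2)$}, Duke Math. J. 83 (1996), 157--190.

\bibitem{HR} H. Halberstam and H.-E. Richert, \emph{Sieve methods}, Academic Press, 1974.

\bibitem{HL} M. H. Hamdar and S.-K. Leung, \emph{Extreme values of central $L$-derivatives and heights of Heegner points}, arXiv:2609.26786.

\bibitem{HB} D. R. Heath-Brown, \emph{A mean value estimate for real character sums}, Acta Arith. 72 (1995), 235--275.

\bibitem{HLuo} J. Hoffstein and W. Luo, \emph{Nonvanishing of $L$-series and the combinatorial sieve}, Math. Res. Lett. 4 (1997), 435--444.

\bibitem{Hua} S. Hua, \emph{Extreme central $L$-values of almost prime quadratic twists of elliptic curves II}, arXiv:2611.17848.

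\bibitem{HH} S. Hua and B. Huang, \emph{Extreme central $L$-values of almost prime quadratic twists of elliptic curves}, Sci. China Math. 66 (2023); arXiv:2212.13360.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, American Mathematical Society, 2004.

\bibitem{LWY} J. Liu, Y. Wang and Y. Ye, \emph{A proof of Selberg's orthogonality for automorphic $L$-functions}, Manuscripta Math. 118 (2005), 135--149.

\bibitem{OA} OpenAI, \emph{Exact Birch--Swinnerton-Dyer formula from low Selmer corank}, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{Pal} V. Pal, \emph{Periods of quadratic twists of elliptic curves}, Proc. Amer. Math. Soc. 140 (2012), 1513--1525.

\bibitem{RS} M. Radziwi{\l\l} and K. Soundararajan, \emph{Moments and distribution of central $L$-values of quadratic twists of elliptic curves}, Invent. Math. 202 (2015), 1029--1068.

\bibitem{Shen} Q. Shen, \emph{The first moment of quadratic twists of modular $L$-functions}, Acta Arith. 206 (2022), 313--337.

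\bibitem{So00} K. Soundararajan, \emph{Nonvanishing of quadratic Dirichlet $L$-functions at $s=\frac12$}, Ann. of Math. 152 (2000), 447--488.

\bibitem{So08} K. Soundararajan, \emph{Extreme values of zeta and $L$-functions}, Math. Ann. 342 (2008), 467--486.

\bibitem{SY} K. Soundararajan and M. P. Young, \emph{The second moment of quadratic twists of modular $L$-functions}, J. Eur. Math. Soc. 12 (2010), 1097--1116.

\end{thebibliography}

\end{document}
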